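\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathbf{B}}
\def\one{\mathbf{1}}
\def\bn{\mathbf{n}}
\def\bk{\mathbf{k}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\dx{\,\mathrm{d}x}

\begin{document}

\title[The $(p,q)$-type SLLN for random fields]{The $(p,q)$-type Strong Law of Large Numbers for Pairwise Independent Random Fields and in General Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F15; Secondary 60B12, 60G50, 60G60}

\begin{abstract}
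The $(p,q)$-type strong law of large numbers (SLLN) of Li, Qi, and Rosalsky states that $\sum_n n^{-1}(\|S_n\|/n^{1/p})^q$ converges almost surely. The known criteria concern sequences of independent random variables, in a space of stable type $p$ when $p\ge1$. We give necessary and sufficient conditions, for all $0<p<2$, $q>0$ and $d\ge1$, for identically distributed real random fields on $\N^d$ that are only pairwise independent. This settles the multiparameter problem raised by Th\`anh and corrects his criterion for $p=1$, $q<1$. We determine the Banach spaces in which the same conditions apply to independent fields, and the spaces $\ell_r$ in which they apply to pairwise independent fields. For independent summands we also obtain a criterion valid in every separable Banach space, with arbitrary weights and arbitrary finite sets of summation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

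Throughout, $\B$ is a real separable Banach space, $0<p<2$ and $q>0$. Let $X_1,X_2,\dots$ be independent identically distributed (i.i.d.) copies of a $\B$-valued random variable $X$, with partial sums $S_n$. For $1<p<2$, $\E X=0$ and $\B$ of stable type $p$, Hechner and Heinkel \cite{HH} showed that $\sum_n n^{-1-1/p}\E\|S_n\|$ converges exactly when $\int_0^\infty\P^{1/p}(\|X\|>x)\dx<\infty$. Building on this, Li, Qi, and Rosalsky \cite{LQR11,LQR15,LQR16} studied the property
\begin{equation}\label{one}
\sum_{n=1}^\infty\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)^q<\infty\quad\text{almost surely (a.s.)},
\end{equation}
which they named the $(p,q)$-type SLLN. They characterized it for $p<1$, $q>p$ and, in spaces of stable type $p$, for $p\ge1$, $q\ge1$. Th\`anh took up the other cases.

\begin{proposition}[Th\`anh {\cite[Theorems 1.5 and 1.7]{Thanh}}]\label{known}
{\rm(i)} If $q<p<1$, then \eqref{one} is equivalent to
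\begin{equation}\label{lorentz}
\int_0^\infty\P^{q/p}(\|X\|^q>x)\dx<\infty.
\end{equation}

{\rm(ii)} If $q=p<1$ and $\bar u_n$ is the quantile of order $1-1/n$ of $\|X\|$, then \eqref{one} holds if and only if $\E\|X\|^p<\infty$ and $\sum_n n^{-1}\E(\|X\|^p\one(\bar u_n^p<\|X\|^p\le n))<\infty$.

{\rm(iii)} If $q<1<p$ and $\B$ is of stable type $p$, then \eqref{one} holds if and only if $\E X=0$ and \eqref{lorentz} holds.
\end{proposition}

In \cite{Thanh}, part (iii) is asserted for $p=1$ as well. That case is false, even on the real line; see Example \ref{ex1}. All the results above concern one parameter, mutual independence and power weights, and for $p\ge1$ they restrict the space. The extension to random fields is raised as a problem in \cite[Section 5]{Thanh}. In this paper we address all four restrictions.

Let $d\ge1$, order $\N^d=\{1,2,\dots\}^d$ coordinatewise, and write $|\bn|=n_1\cdots n_d$. For a field $\{X_\bn,\bn\in\N^d\}$ of copies of $X$, put
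\[
S_\bn=\sum_{\bk\le\bn}X_\bk,\qquad S^*_\bn=\max_{\bk\le\bn}\|S_\bk\|,\qquad M_\bn=\max_{\bk\le\bn}\|X_\bk\|.
\]
For a nonnegative field $Z$, put
\[
\Sigma_q(Z)=\sum_{\bn\in\N^d}\frac1{|\bn|}\left(\frac{Z_\bn}{|\bn|^{1/p}}\right)^q.
\]
We say that $\{X_\bn\}$ satisfies the \emph{$(p,q)$-type SLLN} if $\Sigma_q(\|S\|)<\infty$ a.s. Our criterion consists of the tail condition
\begin{equation}\label{T}\tag{T}
\begin{cases}
\int_1^\infty\P^{q/p}(\|X\|^q>x)\ln^{d-1}x\dx<\infty&\text{if }q<p,\\[1.5mm]
\int_1^\infty\P(\|X\|^p>x)\ln\Big(\mathrm e+\frac1{x\P(\|X\|^p>x)}\Big)\ln^{d-1}x\dx<\infty&\text{if }q=p,\\[1.5mm]
\E\big(\|X\|^p\ln^{d-1}(1+\|X\|)\big)<\infty&\text{if }q>p,
\end{cases}
\end{equation}
where the second integrand is $0$ when the probability vanishes, and the centering condition
\begin{equation}\label{C}\tag{C}
\begin{cases}
\text{no condition}&\text{if }p<1,\\[1mm]
\sum_{n\ge2}\frac{\ln^{d-1}n}{n}\,\big\|\E(X\one(\|X\|\le n))\big\|^q<\infty&\text{if }p=1,\\[1mm]
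\E X=0&\text{if }p>1.
\end{cases}
\end{equation}
For real random variables the result is the following.

\begin{theorem}\label{real}
Let $0<p<2$, $q>0$, $d\ge1$, and let $\{X_\bn,\bn\in\N^d\}$ be pairwise independent copies of a real-valued random variable $X$. The following are equivalent.
\begin{itemize}
\item[(i)] $\{X_\bn\}$ satisfies the $(p,q)$-type SLLN.
\item[(ii)] $\Sigma_q(S^*)<\infty$ a.s.
\item[(iii)] Conditions \eqref{T} and \eqref{C} hold.
\end{itemize}
\end{theorem}

The next two theorems give the Banach space version and show that its hypotheses are sharp.

\begin{theorem}\label{banach}
Let $\{X_\bn\}$ be pairwise independent copies of a $\B$-valued random variable $X$. Statements {\rm(i)--(iii)} of Theorem \ref{real} are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] $p<1$ and $\B$ is arbitrary.
\item[(b)] $\B$ is an $L_r$-space, $1<r<\infty$, and $p<\min\{r,r/(r-1)\}$. This covers Hilbert spaces for all $p<2$.
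\item[(c)] $p\ge1$, $\B$ is of stable type $p$, and the $X_\bn$ are independent.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
{\rm(i)} Suppose that $1\le p<2$ and $\B$ is not of stable type $p$. For every random variable $\zeta\ge0$ with $\P(\zeta>0)>0$ there is a symmetric $\B$-valued $X$, with $\|X\|$ distributed as $\zeta$, whose i.i.d.\ copies fail the $(p,q)$-type SLLN for all $q$ and $d$.

{\rm(ii)} If $1<p<2$ and $p/(p-1)\le r<\infty$, there is a sequence of pairwise independent copies of a bounded symmetric $\ell_r$-valued random variable which fails the $(p,q)$-type SLLN for all $q$.
\end{theorem}

\begin{remark}
(i) Bounded symmetric random variables satisfy \eqref{T} and \eqref{C}. So for $p\ge1$ the criterion is valid for all i.i.d.\ fields exactly when $\B$ is of stable type $p$. The characterizations of stable type in \cite[Section 3]{Thanh} use sequences that are not identically distributed. Since $\ell_r$ is not of stable type $p$ for $r\le p$, the criterion is valid for all pairwise independent sequences in $\ell_r$ exactly when $p<\min\{r,r/(r-1)\}$.

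(ii) By \eqref{dyadic} below, $\Sigma_q(S^*)<\infty$ implies $S_\bn/|\bn|^{1/p}\to0$ as $|\bn|\to\infty$. Thus Theorem \ref{real} refines the Marcinkiewicz--Zygmund SLLN, due to Gut \cite{Gut} for i.i.d.\ fields; see Rio \cite{Rio} and Th\`anh \cite{Thanh24} for pairwise independent variables. To our knowledge, Theorem \ref{real} is new for independent fields when $d\ge2$, and for pairwise independent sequences when $d=1$.
\end{remark}

By Theorem \ref{sharp}, a criterion for general $\B$ must involve more than the law of $\|X\|$ and the centering. One deterministic sequence is enough. With $X_1,\dots,X_n$ independent copies of $X$, let
\[
u_n=\inf\Big\{x\ge0:\P(\|X\|>x)\le\frac1{2n}\Big\},\qquad
\gamma_n=\E\Big\|\sum_{k=1}^nX_k\one(\|X_k\|\le u_n)\Big\|.
\]

\begin{theorem}\label{anyB}
For an i.i.d.\ field in an arbitrary $\B$, each of the statements {\rm(i)} and {\rm(ii)} of Theorem \ref{real} is equivalent to
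\[
\eqref{T}\quad\text{and}\quad\sum_{\bn\in\N^d}\frac1{|\bn|}\left(\frac{\gamma_{|\bn|}}{|\bn|^{1/p}}\right)^q<\infty.
\]
\end{theorem}

The corresponding result for expectations extends \cite[Theorem 1.4]{LQR16}, which was proved in \cite{LQR15}, to fields.

\begin{corollary}\label{mean}
For an i.i.d.\ field in an arbitrary $\B$, we have $\E\Sigma_q(\|S\|)<\infty$ if and only if the $(p,q)$-type SLLN holds and, in addition, $\E(\|X\|^p\ln^d(1+\|X\|))<\infty$ when $q=p$, and $\E\|X\|^q<\infty$ when $q>p$.
\end{corollary}

Finally, the rectangles and the power weights can be replaced by arbitrary ones.

\begin{theorem}\label{weights}
Let $I,T$ be countable sets and $\{X_i,i\in I\}$ i.i.d.\ copies of a $\B$-valued $X$ with $\P(X\ne0)>0$. For $t\in T$, let $a_t\ge0$ and let $A_t\subset I$ have $n_t$ elements, $1\le n_t<\infty$. Then $\sum_ta_t\|\sum_{i\in A_t}X_i\|^q<\infty$ a.s.\ if and only if
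\[
\sum_{t}a_t(1+u_{n_t}+\gamma_{n_t})^q<\infty\quad\text{and}\quad
\sum_{i}\E\min\Big\{1,\|X\|^q\sum_{t:\,i\in A_t}a_t\one(\|X\|>u_{n_t})\Big\}<\infty.
\]
\end{theorem}

In a Hilbert space this is explicit. Indeed, by \eqref{HJ} below, $u_n+\gamma_n$ is within absolute constant factors of
\[
u_n+\big(n\E(\|X\|^2\one(\|X\|\le u_n))\big)^{1/2}+n\|\E(X\one(\|X\|\le u_n))\|.
\]

Truncation at quantiles, combined with the Maurey--Pisier theorem, is the method of \cite{HH,LQR16,Thanh}. The use of Hoffmann-J\o rgensen's inequality for series such as \eqref{one} comes from \cite{LQR15}. Related criteria for random series in $L_q$ and Orlicz spaces are due to Gin\'e and Zinn \cite{GZ} and to Kwapie\'n and Woyczy\'nski \cite{KW}. The earlier necessity proofs for \eqref{one} rely on symmetrization and L\'evy-type inequalities, which are unavailable under pairwise independence. We replace them by second moment arguments.

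Section \ref{sec:three} proves a three-series theorem, which also covers summands with different distributions. Section \ref{sec:pair} treats pairwise independent fields. The main results are deduced in Section \ref{sec:main}, and Section \ref{sec:rem} records what remains open. The letters $c,C$ denote positive constants that do not depend on the running indices, and $\asymp$ means equality up to such constants.

\section{A three-series theorem for sums over arbitrary sets}\label{sec:three}

Let $I,T$ be countable sets and $\{\xi_i,i\in I\}$ random elements. For each $t\in T$ we are given a nonempty finite set $A_t\subset I$ and random variables $X_{t,i}$, $i\in A_t$, in a separable Banach space $\B_t$. Each $X_{t,i}$ is a measurable function of $\xi_i$. We are also given nondecreasing functions $\phi_t:[0,\infty)\to[0,\infty)$ with $\phi_t(0)=0$ such that, for one constant $\kappa\ge1$,
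\begin{equation}\label{growth}
\phi_t(\lambda x)\le\lambda^\kappa\phi_t(x)\qquad(t\in T,\ \lambda\ge1,\ x\ge0).
\end{equation}
We use the consequence $\phi_t(x+y)\le2^\kappa(\phi_t(x)+\phi_t(y))$ without comment. Put
\[
S_t=\sum_{i\in A_t}X_{t,i},\quad M_t=\max_{i\in A_t}\|X_{t,i}\|,\quad z_t=\inf\Big\{x\ge0:\sum_{i\in A_t}\P(\|X_{t,i}\|>x)\le\tfrac12\Big\}.
\]
Fix levels $v_t\ge z_t$ and define
\begin{gather*}
U_t=\sum_{i\in A_t}X_{t,i}\one(\|X_{t,i}\|\le v_t),\quad V_t=S_t-U_t,\quad R_t=\sum_{i\in A_t}\|X_{t,i}\|\one(\|X_{t,i}\|>v_t),\\
w_{t,i}=\phi_t(\|X_{t,i}\|)\one(\|X_{t,i}\|>v_t),\qquad W_i=\sum_{t\in T}w_{t,i},
\end{gather*}
with $w_{t,i}=0$ for $i\notin A_t$. The large terms are governed by the condition
\begin{equation}\label{W}\tag{W}
W_i<\infty\text{ a.s.\ for every }i,\quad\text{and}\quad\sum_{i\in I}\E\min\{1,W_i\}<\infty.
\end{equation}
This condition depends only on the individual laws of the $\xi_i$.

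We begin with two lemmas. The first is a standard observation.

\begin{lemma}\label{quant}
Let $Z_t\ge0$ be random variables with $\sum_tZ_t<\infty$ a.s. Let $\mathcal G$ be a $\sigma$-field, $\delta>0$, and let $b_t\ge0$ be $\mathcal G$-measurable with $\P(Z_t\ge b_t\mid\mathcal G)\ge\delta$ for all $t$. Then $\sum_tb_t<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\Omega_L=\{\sum_tZ_t\le L\}$. On the event $\{\P(\Omega_L\mid\mathcal G)\ge1-\delta/2\}$ we have $L\ge\sum_t\E(Z_t\one(\Omega_L)\mid\mathcal G)\ge(\delta/2)\sum_tb_t$. As $L\to\infty$ these events increase to an event of probability one.
\end{proof}

\begin{lemma}\label{large}
Let the $\xi_i$ be pairwise independent.

{\rm(i)} For finite $F\subset T$, put $\Lambda_F=\sum_i\E\min\{1,\sum_{t\in F}w_{t,i}\}$. If $\Lambda_F\ge1$, then
\begin{equation}\label{PZ}
\P\Big(\sum_{t\in F}\phi_t(\min\{M_t,\|V_t\|\})\ge\frac{\Lambda_F}4\Big)\ge\frac1{32}.
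\end{equation}
Hence $\sum_i\E\min\{1,W_i\}<\infty$ whenever $\sum_t\phi_t(M_t)$ or $\sum_t\phi_t(\|V_t\|)$ is a.s.\ finite.

{\rm(ii)} Suppose that $\kappa\le2$ or that the $\xi_i$ are independent. Then $\E\phi_t(\|V_t\|)\asymp\sum_i\E w_{t,i}$, and \eqref{W} implies $\sum_t\phi_t(R_t)<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $N_{t,i}$ count the $j\in A_t\setminus\{i\}$ with $\|X_{t,j}\|>v_t$. Pairwise independence gives $\E(N_{t,i}\mid\xi_i)\le1/2$, so $\P(N_{t,i}=0\mid\xi_i)\ge1/2$. If exactly one summand of $S_t$ has norm above $v_t$, that norm equals both $M_t$ and $\|V_t\|$. Therefore
\begin{equation}\label{single}
\sum_iw_{t,i}\one(N_{t,i}=0)\le\phi_t(\min\{M_t,\|V_t\|\}).
\end{equation}

(i) Put $W_i^F=\sum_{t\in F}w_{t,i}$ and
\[
H=\sum_i\frac{\sum_{t\in F}w_{t,i}\one(N_{t,i}=0)}{\max\{1,W_i^F\}}.
\]
Conditioning the $i$th term on $\xi_i$ gives $\E H\ge\Lambda_F/2$. Also $H\le\sum_i\min\{1,W_i^F\}$, a sum of pairwise independent variables with values in $[0,1]$. Hence $\E H^2\le\Lambda_F^2+\Lambda_F\le2\Lambda_F^2$. The Paley--Zygmund inequality yields $\P(H\ge\Lambda_F/4)\ge1/32$, and \eqref{PZ} follows from \eqref{single}. If one of the two series is a.s.\ finite, then \eqref{PZ} bounds $\sup_F\Lambda_F$, and monotone convergence applies.

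(ii) Let $x=x_1+\dots+x_N$ with all $x_k>0$. By \eqref{growth} and convexity, $\sum_k\phi_t(x_k)\ge\phi_t(x)\sum_k(x_k/x)^\kappa\ge N^{1-\kappa}\phi_t(x)$. Thus
\begin{equation}\label{many}
\phi_t(\|V_t\|)\le\phi_t(R_t)\le\sum_iw_{t,i}(1+N_{t,i})^{\kappa-1}.
\end{equation}
We have $\E((1+N_{t,i})^{\kappa-1}\mid\xi_i)\le C$. For $\kappa\le2$ this follows from the first moment bound, and under independence it follows from $\E\mathrm e^{N_{t,i}}\le\mathrm e^{(\mathrm e-1)/2}$. Together with \eqref{single} and \eqref{many}, this gives the first assertion.

Now let $Z_i=\sum_tw_{t,i}(1+N_{t,i})^{\kappa-1}$, so that $\E(Z_i\mid\xi_i)\le CW_i$. Under \eqref{W}, every $Z_i$ is a.s.\ finite, and Jensen's inequality gives $\sum_i\E\min\{1,Z_i\}<\infty$. So $\sum_iZ_i<\infty$ a.s., and \eqref{many} finishes the proof.
\end{proof}

For independent Banach space valued $Y_k$ with $\|Y_k\|\le v$ and for $\beta\ge1$, Hoffmann-J\o rgensen's inequality (\cite[Theorem 6.20]{LT}, applied after centering) states that
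\begin{equation}\label{HJ}
\Big(\E\Big\|\sum_kY_k\Big\|^\beta\Big)^{1/\beta}\le C_\beta\Big(\E\Big\|\sum_kY_k\Big\|+v\Big).
\end{equation}
We call the array \emph{symmetric} if, for each $i$, the family $(X_{t,i})_t$ has the same law as $(-X_{t,i})_t$. Let $\{\xi_i'\}$ be an independent copy of $\{\xi_i\}$. Primes denote quantities built from $\{\xi_i'\}$, and hats denote those built from the symmetric array $\hat X_{t,i}=X_{t,i}-X'_{t,i}$.

\begin{theorem}\label{three}
Let the $\xi_i$ be independent.

{\rm(i)} If $\sum_t\phi_t(M_t)<\infty$ a.s., then $\sum_t\phi_t(z_t)<\infty$.

{\rm(ii)} Suppose that $\sum_t\phi_t(v_t)<\infty$. Then $\sum_t\phi_t(M_t)<\infty$ a.s.\ if and only if \eqref{W} holds. In that case
\[
\sum_t\phi_t(\|S_t\|)<\infty\text{ a.s.}\iff\sum_t\phi_t(\E\|U_t\|)<\infty\iff\sum_t\E\phi_t(\|U_t\|)<\infty.
\]

{\rm(iii)} Suppose that the array is symmetric, or that $X_{t,i}=\xi_i$ with the $\xi_i$ i.i.d. Then $\sum_t\phi_t(\|S_t\|)<\infty$ a.s.\ if and only if, for the levels $v_t=z_t$,
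\begin{equation}\label{3s}
\sum_t\phi_t(z_t)<\infty,\qquad\sum_t\phi_t(\E\|U_t\|)<\infty,\qquad\text{and \eqref{W} holds.}
\end{equation}

{\rm(iv)} For a general array, let $\mu_t$ be a median of $\|S_t\|$. Then $\sum_t\phi_t(\|S_t\|)<\infty$ a.s.\ if and only if $\sum_t\phi_t(\mu_t)<\infty$ and the array $\{\hat X_{t,i}\}$ satisfies \eqref{3s}.
\end{theorem}

\begin{proof}
(i) Since $\sum_{i\in A_t}\P(\|X_{t,i}\|\ge z_t)\ge1/2$, we have $\P(M_t\ge z_t)\ge1-\mathrm e^{-1/2}$. Apply Lemma \ref{quant} with trivial $\mathcal G$.

(ii) The first equivalence follows from Lemma \ref{large} and the inequalities $W_i\le\sum_t\phi_t(M_t)$ and $M_t\le v_t+R_t$. Under \eqref{W} we have $\sum_t\phi_t(\|V_t\|)<\infty$ a.s., so $S_t$ may be replaced by $U_t$.

Put $e_t=\E\|U_t\|+v_t$. If $e_t>0$, then $\phi_t(\|U_t\|)\le(1+\|U_t\|^\kappa/e_t^\kappa)\phi_t(e_t)$. So \eqref{HJ} gives $\E\phi_t(\|U_t\|)\le C\phi_t(e_t)$, which is also true when $e_t=0$. Thus the second statement in the display implies the third, and the third implies the first.

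Assume the first. For those $t$ with $\E\|U_t\|>v_t$, \eqref{HJ} and the Paley--Zygmund inequality give $\P(\|U_t\|\ge\E\|U_t\|/2)\ge c$. By Lemma \ref{quant}, $\phi_t(\E\|U_t\|)$ is summable over these $t$. For the other $t$ it is at most $\phi_t(v_t)$.

(iii) By (i) and (ii), it suffices to deduce $\sum_t\phi_t(M_t)<\infty$ a.s.\ from $\sum_t\phi_t(\|S_t\|)<\infty$ a.s. Let $\mathcal G=\sigma(\xi_i,i\in I)$. A symmetric array has the same law as $\{\varepsilon_iX_{t,i}\}$, where the $\varepsilon_i$ are independent random signs, independent of $\mathcal G$. Since $\P(\|\sum_i\varepsilon_iX_{t,i}\|\ge M_t\mid\mathcal G)\ge1/2$, Lemma \ref{quant} applies.

In the i.i.d.\ case, let $X$ have the common law; we may assume $\P(X\neq0)>0$. We have $\sum_t\phi_t(\|\hat S_t\|)<\infty$ a.s., so the symmetric case gives $\sum_t\phi_t(\hat M_t)<\infty$ a.s. We claim that
\begin{equation}\label{mass}
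\sum_t\phi_t(1)<\infty.
\end{equation}
If $X$ is constant, this follows from $\|S_t\|\ge\|X\|>0$. Otherwise $\inf_t\P(\hat M_t\ge c)>0$ for some $c>0$, and Lemma \ref{quant} proves the claim.

Choose $b$ with $\P(\|X\|\le b)\ge1/2$. Looking at an index where $M_t$ is attained, we see that $\P(\hat M_t\ge(M_t-b)^+\mid\mathcal G)\ge1/2$. Hence $\sum_t\phi_t((M_t-b)^+)<\infty$ a.s., and \eqref{mass} completes the argument.

(iv) Necessity follows from Lemma \ref{quant} and (iii). Conversely, (iii) gives $\sum_t\phi_t(\|\hat S_t\|)<\infty$ a.s., and $\P(\|\hat S_t\|\ge(\|S_t\|-\mu_t)^+\mid\mathcal G)\ge1/2$. Apply Lemma \ref{quant} once more.
\end{proof}

\section{Pairwise independent fields}\label{sec:pair}

In this section $\{X_\bn\}$ are pairwise independent copies of $X$. We assume that there is $s\in[1,2]$ with $s>p$ such that
\begin{equation}\label{type}
\E\Big\|\sum_{\bi\in A}\big(f(X_\bi)-\E f(X)\big)\Big\|^s\le C\,(\#A)\,\E\|f(X)\|^s
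\end{equation}
for all finite $A\subset\N^d$ and all bounded Borel maps $f:\B\to\B$.

\begin{proposition}\label{main}
Under \eqref{type}, statements {\rm(i)--(iii)} of Theorem \ref{real} are equivalent.
\end{proposition}

We first fix notation. Put
\[
\rho=q/p,\quad\omega_m=(m+1)^{d-1},\quad m(\bn)=\lfloor\log_2|\bn|\rfloor,\quad g_j=2^j\P(\|X\|^p>2^j).
\]
Note that $\omega_m\le\omega_j\omega_{|m-j|}$. The classical formula $\#\{\bn:|\bn|\le x\}\sim x\ln^{d-1}x/(d-1)!$ gives $\#\{\bn:m(\bn)=m\}\asymp2^m\omega_m$.

For $\bj\in\{0,1,\dots\}^d$, let $2^\bj=(2^{j_1},\dots,2^{j_d})$ and $\Delta_\bj=\{\bn:2^{j_l}\le n_l<2^{j_l+1}\text{ for all }l\}$. The block $\Delta_\bj$ has $|2^\bj|$ points, and the number of $\bj$ with $|2^\bj|=2^m$ is $\asymp\omega_m$. Summing over these blocks shows that, for a nondecreasing field $Z\ge0$,
\begin{equation}\label{dyadic}
\Sigma_q(Z)\asymp\sum_\bj\big(Z_{2^\bj}/|2^\bj|^{1/p}\big)^q.
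\end{equation}

Let $\psi(x)$ equal $x^\rho$, $x\ln(\mathrm e+1/x)$ or $x$ according as $\rho<1$, $\rho=1$ or $\rho>1$, with $\psi(0)=0$. Condition \eqref{T} says that $\int_1^\infty\psi(x\P(\|X\|^p>x))x^{-1}\ln^{d-1}x\dx<\infty$. Since $\psi$ is increasing and $\psi(2x)\le2\psi(x)$, it is equivalent to
\begin{equation}\label{Tdy}
\sum_{j\ge0}\omega_j\psi(g_j)<\infty.
\end{equation}

Unless stated otherwise, we apply Section \ref{sec:three} with $I=T=\N^d$, $A_\bn=\{\bi:\bi\le\bn\}$, $X_{\bn,\bi}=\xi_\bi=X_\bi$ and $\phi_\bn(x)=|\bn|^{-1-\rho}x^q$. Then $z_\bn=u_{|\bn|}$ and
\begin{equation}\label{Wbound}
W_\bi\le C|\bi|^{-\rho}\|X_\bi\|^q<\infty.
\end{equation}

Three lemmas precede the proof. The first does not use \eqref{type}.

\begin{lemma}\label{max}
For an i.i.d.\ field, $\Sigma_q(M)<\infty$ a.s.\ if and only if \eqref{T} holds.
\end{lemma}

\begin{proof}
Let $K_\bj=\max_{\bi\in\Delta_\bj}\|X_\bi\|^p$. Then $K_\bj^\rho\le M^q_{2^{\bj+(1,\dots,1)}}$ and $M_{2^\bj}^q\le\sum_{\bk\le\bj}K_\bk^\rho$. By \eqref{dyadic}, $\Sigma_q(M)\asymp\sum_\bj(K_\bj/|2^\bj|)^\rho$. These terms are independent, so the series converges a.s.\ if and only if $\sum_\bj\E\min\{1,(K_\bj/|2^\bj|)^\rho\}<\infty$.

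We have $\min\{1,x^\rho\}\asymp\sum_{i\ge0}2^{-\rho i}\one(x>2^{-i})$. If $|2^\bj|=2^m$, we also have $\P(K_\bj>2^{m-i})\asymp\min\{1,2^ig_{m-i}\}$. The condition is therefore
\[
\sum_{m\ge0}\omega_m\sum_{i\ge0}2^{-\rho i}\min\{1,2^ig_{m-i}\}<\infty.
\]
The terms with $i>m/2$ always have a finite sum. In the others, put $j=m-i$; then $0\le i\le j$ and $\omega_m\asymp\omega_j$. Terms with $i>j\ge0$ may be added at finite cost, so the condition becomes
\[
\sum_{j\ge0}\omega_j\sum_{i\ge0}2^{-\rho i}\min\{1,2^ig_j\}<\infty.
\]
Splitting the inner sum where $2^ig_j$ passes $1$ shows that it is $\asymp\psi(\min\{1,g_j\})$. Convergence forces $g_j\to0$, so the condition is equivalent to \eqref{Tdy}.
\end{proof}

Put $y_m=u_{2^{m+1}}$. Then
\begin{equation}\label{ym}
\P(\|X\|>y_m)\le2^{-m-2}\le\P(\|X\|\ge y_m),
\end{equation}
and $y_{m-1}\le u_{|\bn|}\le y_m$ when $m(\bn)=m$. By Lemma \ref{max} and Theorem \ref{three}(i), condition \eqref{T} implies
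\begin{equation}\label{Q}
\sum_{m\ge0}\omega_m(2^{-m/p}y_m)^q<\infty.
\end{equation}
The quantiles may grow irregularly, so we replace them by a regular majorant. This device is known in harmonic analysis as a frequency envelope.

\begin{lemma}\label{levels}
Suppose that \eqref{Q} holds with some $q_0\le q$ in place of $q$. Then there are $\theta>1/s$ and levels $v_m\ge y_m$ with $v_0\ge1$ and $v_{m+1}\ge2^\theta v_m$ such that, with $c_m=\E(X\one(\|X\|\le v_m))$:
\begin{itemize}
\item[(a)] $\sum_m\omega_m(2^{-m/p}v_m)^{q_0}<\infty$;
\item[(b)] $2^m\E(\|X\|^s\one(\|X\|\le v_m))\le Cv_m^s$;
\item[(c)] $\sum_m\omega_m(2^{m-m/p}\|c_m\|)^q<\infty$ if and only if \eqref{C} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so small that $\theta=1/p-\epsilon>1/s$. Require also $\theta>1$ if $p<1$, and $1/p+\epsilon<1$ if $p>1$. Put
\[
h_j=2^{-j/p}y_j+\one(j=0),\qquad v_m=2^{m/p}\sup_{j\ge0}2^{-\epsilon|m-j|}h_j.
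\]
Then $v_m\ge y_m$, $v_0\ge1$ and $2^\theta\le v_{m+1}/v_m\le2^{1/p+\epsilon}$. Part (a) follows from
\[
\omega_m(2^{-m/p}v_m)^{q_0}\le\sum_j\omega_{|m-j|}2^{-\epsilon q_0|m-j|}\,\omega_jh_j^{q_0}.
\]
The series in (a) then also converges with exponent $q$. By \eqref{ym} and $s\theta>1$,
\[
\E(\|X\|^s\one(\|X\|\le v_m))\le\sum_{j=0}^m2^{-j}v_j^s\le C2^{-m}v_m^s,
\]
which is (b).

We turn to (c). If $p<1$, the last estimate is valid with exponent $1$ in place of $s$. So $2^m\|c_m\|\le Cv_m$, and the series converges.

If $p>1$, then $\E(\|X\|\one(\|X\|>v_m))\le\sum_{j>m}2^{-j}v_j\le C2^{-m}v_m$. So $X$ is integrable and $2^m\|c_m-\E X\|\le Cv_m$. Hence the series converges exactly when $\E X=0$.

If $p=1$, then $\epsilon<1/2$, and for $v_m\le n<v_{m+1}$,
\[
\|\E(X\one(\|X\|\le n))-c_m\|\le v_{m+1}2^{-m-2}\le2^{-m}v_m.
\]
For large $m$, the bounds on $v_{m+1}/v_m$ give $\sum_{v_m\le n<v_{m+1}}n^{-1}\ln^{d-1}n\asymp\omega_m$. So (c) follows from (a).
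\end{proof}

We use the level $v_{m(\bn)}$ for the index $\bn$. The next lemma adapts the idea of Rio \cite{Rio} (see \cite{Thanh24} for fields) of matching the depth of a dyadic decomposition to the size of the summands.

\begin{lemma}\label{chain}
With these levels and $m=m(\bn)$, the variable
\[
D_\bn=\max_{\bk\le\bn}\Big\|\sum_{\bi\le\bk}\big(X_\bi\one(\|X_\bi\|\le v_m)-c_m\big)\Big\|
\]
satisfies $\E D_\bn^s\le Cv_m^s$.
\end{lemma}

\begin{proof}
Put $v_{-1}=0$. Fix $0\le j\le m$ and $b=m-j$, and let $Y_\bi=X_\bi\one(v_{j-1}<\|X_\bi\|\le v_j)$. Then $\|Y_\bi\|\le v_j$ and $\P(Y_\bi\ne0)\le2^{-j}$. It suffices to prove
\begin{equation}\label{layer}
\Big(\E\max_{\bk\le\bn}\Big\|\sum_{\bi\le\bk}(Y_\bi-\E Y_\bi)\Big\|^s\Big)^{1/s}\le C(b+1)^d2^{b/s}v_j.
\end{equation}
Indeed, $v_j\le2^{-\theta b}v_m$ with $\theta>1/s$, so these bounds sum over $j$ to at most $Cv_m$.

In direction $l$, mark the grid points $\lfloor a2^{-b}n_l\rfloor$, $0\le a\le2^b$. They divide $\{\bi\le\bn\}$ into $2^{bd}$ cells, some possibly empty. Let $\bk^-$ be obtained by rounding each coordinate of $\bk$ down to a grid point.

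Group the cells into dyadic boxes, as in the Rademacher--Menshov argument. There are $(b+1)^d$ shapes of boxes, and $\{\bi\le\bk^-\}$ is a disjoint union of boxes with at most one of each shape. Boxes of a given shape are disjoint. By \eqref{type}, the $s$th moment of the largest centered sum over a box of that shape is at most $C|\bn|2^{-j}v_j^s\le C2^bv_j^s$. So \eqref{layer} holds for the sums over $\{\bi\le\bk^-\}$.

The remaining indices $\bi\le\bk$ lie in at most $d$ slabs, one in each direction $l$. Such a slab $G$ consists of the $\bi\le\bn$ for which $i_l$ lies strictly between two given consecutive grid points. It has at most $2^{-b}|\bn|\le2^{j+1}$ points, so
\[
\sum_{\bi\in G}\|Y_\bi-\E Y_\bi\|\le\Big|\sum_{\bi\in G}(\|Y_\bi\|-\E\|Y_\bi\|)\Big|+4v_j.
\]
Slabs in one direction are disjoint. By pairwise independence, the maximum over them of the first term on the right has second moment at most $|\bn|2^{-j}v_j^2\le2^{b+1}v_j^2$. Since $s\le2$, this proves \eqref{layer}.
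\end{proof}

\begin{proof}[Proof of Proposition \ref{main} (Sufficiency)]
Clearly (ii) implies (i). Assume (iii), and put $q_0=\min\{q,s\}$. Since $s>p$, condition \eqref{T} holds with $q_0$ in place of $q$, and hence so does \eqref{Q}. Take the levels of Lemma \ref{levels}.

Apply Section \ref{sec:three} with $T=\{2^\bj\}$, $\phi_\bn(x)=(x/|\bn|^{1/p})^{q_0}$ and $\kappa=2$. For an i.i.d.\ field with the same marginal law, Lemma \ref{max}, \eqref{dyadic} and Theorem \ref{three}(ii) give \eqref{W}. So \eqref{W} holds for our field too, and Lemma \ref{large}(ii) gives $\sum_{\bn\in T}\phi_\bn(R_\bn)<\infty$ a.s. By Lemmas \ref{chain} and \ref{levels}(a), $\sum_{\bn\in T}\E\phi_\bn(D_\bn)<\infty$.

Thus the family $((R_\bn+D_\bn)/|\bn|^{1/p})_{\bn\in T}$ belongs a.s.\ to $\ell_{q_0}\subset\ell_q$. Since
\[
S^*_\bn\le R_\bn+D_\bn+|\bn|\,\|c_{m(\bn)}\|,
\]
statement (ii) follows from Lemma \ref{levels}(c) and \eqref{dyadic}.
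\end{proof}

\begin{proof}[Proof of Proposition \ref{main} (Necessity)]
Assume (i).

\emph{Step 1: \eqref{Q} holds.} Fix $\theta\in(1/s,1/p)$. Call $m$ a \emph{record} if $y_m>0$ and $y_i\le2^{-\theta(m-i)}y_m$ for all $0\le i\le m$. Let $b\ge1$ be an integer, let $m\ge b$ be a record, and let $m(\bn)=j=m-b$. Put $U=\sum_{\bi\le\bn}X_\bi\one(\|X_\bi\|\le y_j)$. By \eqref{ym},
\[
\E(\|X\|^s\one(\|X\|\le y_j))\le\sum_{i=0}^j2^{-i}y_i^s\le C2^{-j}2^{-s\theta b}y_m^s.
\]
Hence \eqref{type} gives $\P(\|U-\E U\|>y_m/4)\le C2^{-s\theta b}$, with $C$ independent of $b$, $m$ and $\bn$. Since $s\theta>1$, we can fix $b$ so that this bound is at most $\delta=2^{-b-4}$.

For $\bi\le\bn$, consider the event that $\|X_\bi\|\ge y_m$ while $\|X_\bk\|\le y_j$ for all other $\bk\le\bn$. These events are disjoint, since $y_j<y_m$. By pairwise independence and \eqref{ym}, each has probability at least
\[
\P(\|X\|\ge y_m)\big(1-|\bn|\P(\|X\|>y_j)\big)\ge2^{-m-3}.
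\]
Thus $\P(\|S_\bn-U\|\ge y_m)\ge2\delta$. We also have $\P(S_\bn=U)\ge1/2$. Consequently
\[
\P(\|S_\bn-\E U\|\ge3y_m/4)\ge\delta\quad\text{and}\quad\P(\|S_\bn-\E U\|\le y_m/4)\ge\delta.
\]
Using the first bound if $\|\E U\|\le y_m/2$ and the second otherwise, we obtain $\P(\|S_\bn\|\ge y_m/4)\ge\delta$. By Lemma \ref{quant}, the part of the series \eqref{Q} taken over records converges.

For any $m$ with $y_m>0$, an index $m'\le m$ maximizing $2^{-\theta i}y_i$ over $i\le m$ is a record, and
\[
\omega_m(2^{-m/p}y_m)^q\le\omega_{m-m'}2^{-q(1/p-\theta)(m-m')}\,\omega_{m'}(2^{-m'/p}y_{m'})^q.
\]
Summing over $m$ proves \eqref{Q}.

\emph{Step 2: \eqref{C} holds.} Take the levels of Lemma \ref{levels} with $q_0=q$, and put $\tilde U_\bn=U_\bn-|\bn|c_{m(\bn)}$. By \eqref{type} and Lemma \ref{levels}(b),
\begin{equation}\label{Ut}
\E\|\tilde U_\bn\|^s\le C|\bn|\,\E\big(\|X\|^s\one(\|X\|\le v_{m(\bn)})\big)\le Cv_{m(\bn)}^s.
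\end{equation}
Since $\P(V_\bn=0)\ge1/2$, Markov's inequality shows that, for a suitable $C$,
\[
\P\big(\|S_\bn\|+Cv_{m(\bn)}\ge|\bn|\,\|c_{m(\bn)}\|\big)\ge1/4.
\]
By Lemma \ref{quant}, the series in Lemma \ref{levels}(c) converges. This proves \eqref{C}, and it also gives
\begin{equation}\label{UV}
\Sigma_q(\|\tilde U+V\|)<\infty\quad\text{a.s.}
\end{equation}

\emph{Step 3: \eqref{T} holds if $q\le s$.} By \eqref{Ut}, $\E\Sigma_q(\|\tilde U\|)<\infty$. So \eqref{UV} gives $\Sigma_q(\|V\|)<\infty$ a.s. Lemma \ref{large}(i) and \eqref{Wbound} yield \eqref{W}. For an i.i.d.\ field with the same marginal law, Theorem \ref{three}(ii) now gives $\Sigma_q(M)<\infty$ a.s., and Lemma \ref{max} gives \eqref{T}.

\emph{Step 4: \eqref{T} holds if $q>s$.} Here $q>p$. Suppose, contrary to \eqref{Tdy}, that $\Gamma_L=\sum_{j=0}^L\omega_jg_j\to\infty$. We apply Lemma \ref{large}(i) with
\[
\phi_\bn(x)=|\bn|^{-1}\min\{1,x/|\bn|^{1/p}\}^q,\qquad F_L=\{\bn:m(\bn)\le L\}.
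\]
By Lemma \ref{levels}(a), $v_m^p/2^m\to0$. Choose $k_0$ with $v_m^p\le2^m$ for $m\ge k_0$.

Let $m(\bi)=k$ with $k_0\le k\le L-d-1$. The $|\bi|$ points $\bn$ with $i_l\le n_l<2i_l$ for all $l$ lie in $F_L$ and satisfy $|\bn|\le2^d|\bi|<2^{k+d+1}$. So on the event $\{\|X_\bi\|^p>2^{k+d+1}\}$ we have $\sum_{\bn\in F_L}w_{\bn,\bi}\ge2^{-d}$. Summing over $\bi$ gives
\begin{equation}\label{lower}
\Lambda_{F_L}\ge c\,\Gamma_L-C.
\end{equation}

Next put $\eta=s/p-1>0$. We use $\min\{1,x\}^q\le x^s$, the first inequality in \eqref{Ut}, and
\[
\E(\|X\|^s\one(\|X\|\le v_m))\le1+C\sum_{j\ge0:\ 2^j<v_m^p}2^{j\eta}g_j.
\]
For $L\ge k_0$ these give
\[
\E\sum_{\bn\in F_L}\phi_\bn(\|\tilde U_\bn\|)\le C+C\sum_{j=0}^Lg_j\sum_{m:\ v_m^p>2^j}\omega_m2^{-(m-j)\eta}.
\]
The inner sum is at most $\omega_j\sum_{b\ge b_j}\omega_{|b|}2^{-b\eta}$, where $b_j=\min\{m:v_m^p>2^j\}-j$. Since $v_m^p/2^m\to0$, we have $b_j\to\infty$. The expectation is therefore $o(\Gamma_L)$.

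Combining this with \eqref{UV}, we get $\Gamma_L^{-1}\sum_{\bn\in F_L}\phi_\bn(\|V_\bn\|)\to0$ in probability. This contradicts \eqref{PZ} and \eqref{lower}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We use two theorems of Maurey and Pisier \cite{MP}; see also \cite[Chapter 9]{LT}. Let $1\le p<2$. If $\B$ is of stable type $p$, then it is of Rademacher type $s$ for some $s\in(p,2]$. If it is not, then for every $N$ there are unit vectors $x_1,\dots,x_N\in\B$ such that
\begin{equation}\label{lp}
\Big\|\sum_la_lx_l\Big\|\ge\frac12\Big(\sum_l|a_l|^p\Big)^{1/p}\quad\text{for all real }a_1,\dots,a_N.
\end{equation}

\begin{proof}[Proof of Theorems \ref{real} and \ref{banach}]
Theorem \ref{real} is a special case of Theorem \ref{banach}(b). By Proposition \ref{main}, we only have to check \eqref{type}. In case (a) it holds with $s=1$ by the triangle inequality. In case (c) it is the inequality of Hoffmann-J\o rgensen and Pisier \cite{HP} for independent centered variables in a space of Rademacher type $s$.

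In case (b), take $s=\min\{r,r/(r-1)\}$; for the scalar inequality see \cite{CBS}. By approximation we may assume that $\B=\ell_r^N$ and that $f$ takes values in a finite set $E$. Let $\nu$ be the law of $f(X)$. Consider, with complex scalars, the linear map
\[
(h_\bi)_{\bi\in A}\longmapsto\sum_{\bi\in A}\Big(h_\bi(f(X_\bi))-\int h_\bi\,\mathrm d\nu\Big)
\]
from $L_\alpha(A\times E;\ell_\beta^N)$ to $L_\alpha(\P;\ell_\beta^N)$, where $A\times E$ carries the product of counting measure and $\nu$. Its norm is at most $2$ for $(\alpha,\beta)=(1,1)$ and $(1,\infty)$. By pairwise independence it is at most $1$ for $(2,2)$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives norm at most $2$ for $(s,r)$. Taking every $h_\bi$ to be the identity yields \eqref{type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n_1<n_2<\cdots$ satisfy $\sum_{n_k\le n<n_{k+1}}1/n\ge2^{k^2}$. In both parts we construct a sequence with
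\begin{equation}\label{slow}
\P\big(\|S_n\|\ge c\,2^{-k}n^{1/p}\big)\ge1/8\qquad(n_k\le n<n_{k+1}).
\end{equation}
Since $\sum_k2^{k^2-kq}=\infty$, Lemma \ref{quant} then rules out \eqref{one} for every $q$. In (i), the indices $(n,1,\dots,1)$ give the conclusion for every $d$. We use twice that, by Chebyshev's inequality, a binomial variable with mean $\lambda\ge8$ is at least $\lambda/2$ with probability at least $1/2$.

(i) Choose $a>0$ with $\delta=\P(\zeta\ge a)>0$, and require also $n_k\ge2^{k+3}/\delta$. Let $N_k=4n_{k+1}^2$, and let $x_{k,1},\dots,x_{k,N_k}$ be unit vectors satisfying \eqref{lp}. Put $X=\varepsilon\zeta x_{K,J}$. Here $\varepsilon$ is a random sign, $\P(K=k)=2^{-k}$, $J$ is uniform on $\{1,\dots,N_k\}$ given $K=k$, and $\varepsilon$, $\zeta$, $(K,J)$ are independent.

Let $n_k\le n<n_{k+1}$. Among $n$ independent copies of $X$, mark those with $K=k$ and $\zeta\ge a$. Their number is binomial with mean $\lambda=n2^{-k}\delta\ge8$. The probability that two marked copies have the same $J$ is at most $n^2/(2N_k)\le1/8$. By \eqref{lp}, with probability at least $1/4$ the sum of the marked copies has norm at least $(a/2)(\lambda/2)^{1/p}$. Reversing the signs of the unmarked copies preserves the joint law, so $\|S_n\|$ has the same lower bound with probability at least $1/8$. This gives \eqref{slow}.

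(ii) Let $N_k=320\,n_{k+1}$. Let $\sigma_{k,l}$ and $\tau_{k,l}$, for $k\ge1$ and $l\le N_k$, be independent and uniform on $[-\pi,\pi)$. Define
\[
X_n=\big(2^{-k}N_k^{-1/r}\cos(\sigma_{k,l}+n\tau_{k,l})\big)_{k,l}\in\ell_r.
\]
For $n\ne n'$, the pair $(\sigma_{k,l}+n\tau_{k,l},\sigma_{k,l}+n'\tau_{k,l})$ is uniform modulo $2\pi$; this source of pairwise independence is classical, see \cite{Janson}. So the $X_n$ are pairwise independent, identically distributed and symmetric, with $\|X_n\|\le1$.

Let $n_k\le n<n_{k+1}$. The number of $l$ with $|\sigma_{k,l}|\le1/2$ and $|\tau_{k,l}|\le1/(2n)$ is binomial with mean at least $N_k/(40n)\ge8$. For such $l$, the first $n$ cosines all exceed $1/2$. Hence, with probability at least $1/2$,
\[
\|S_n\|^r\ge2^{-kr}(80n)^{-1}(n/2)^r.
\]
Since $1-1/r\ge1/p$, this gives \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyB}]
Use the levels $u_{|\bn|}$, so that $\E\|U_\bn\|=\gamma_{|\bn|}$. If the $(p,q)$-type SLLN holds, then Theorem \ref{three}(ii),(iii) and Lemma \ref{max} give both conditions.

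Conversely, assume both conditions. By Lemma \ref{max} and Theorem \ref{three}(i), $\Sigma_q(M)<\infty$ a.s.\ and $\sum_\bn\phi_\bn(u_{|\bn|})<\infty$. Apply Theorem \ref{three}(ii) to
\[
X_{\bn,\bi}=(X_\bi\one(\bi\le\bk))_{\bk\le\bn}\in\B^{|\bn|},
\]
with the maximum norm. These vectors have norms $\|X_\bi\|$, and their sum has norm $S^*_\bn$. It remains to show $\E\max_{\bk\le\bn}\|Y_\bk\|\le C\gamma_{|\bn|}$, where $Y_\bk=\sum_{\bi\le\bk}X_\bi\one(\|X_\bi\|\le u_{|\bn|})$.

We have $\|\E Y_\bk\|\le\|\E Y_\bn\|\le\gamma_{|\bn|}$. Let $\hat Y$ be the symmetrization of $Y$. Jensen's inequality, followed by L\'evy's inequality \cite[Proposition 2.3]{LT} in each of the $d$ coordinates in turn, gives
\[
\E\max_{\bk\le\bn}\|Y_\bk-\E Y_\bk\|\le\E\max_{\bk\le\bn}\|\hat Y_\bk\|\le2^d\,\E\|\hat Y_\bn\|\le2^{d+1}\gamma_{|\bn|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
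We may assume the $(p,q)$-type SLLN. With the levels $u_{|\bn|}$, Theorem \ref{three} gives \eqref{W} and $\E\Sigma_q(\|U\|)<\infty$. By Lemma \ref{large}(ii), $\E\Sigma_q(\|S\|)$ is finite if and only if
\[
\sum_\bi\E W_\bi=\sum_\bn|\bn|^{-\rho}\,\E\big(\|X\|^q\one(\|X\|>u_{|\bn|})\big)<\infty.
\]
This is equivalent to
\[
Q=\sum_\bn|\bn|^{-\rho}\,\E\big(\|X\|^q\one(\|X\|^p>|\bn|)\big)<\infty.
\]
In one direction, use that $u_n^p\le n$ for large $n$, by \eqref{Q}. In the other, \eqref{Wbound} gives
\[
W_\bi\le C\min\{1,W_\bi\}+C|\bi|^{-\rho}\|X_\bi\|^q\one(\|X_\bi\|^p>|\bi|).
\]
For $x\ge2$, the sum $\sum_{|\bn|<x}|\bn|^{-\rho}$ is $\asymp x^{1-\rho}\ln^{d-1}x$, $\ln^dx$ or $1$ according as $\rho<1$, $\rho=1$ or $\rho>1$. For $q\ge p$, finiteness of $Q$ is therefore the stated moment condition. For $q<p$ it means $\sum_j\omega_jg_j<\infty$, which follows from \eqref{Tdy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
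Apply Theorem \ref{three}(iii) with $\phi_t(x)=a_tx^q$. Then $z_t=u_{n_t}$ and $\E\|U_t\|=\gamma_{n_t}$. The condition $\sum_ta_t<\infty$ is necessary by \eqref{mass}, and it makes every $W_i$ finite.
\end{proof}

We end the section with two examples. The first shows that \eqref{C} cannot be weakened to $\E X=0$ when $q<1=p$.

\begin{example}\label{ex1}
Let $d=p=1$ and $0<q<1$. Let $\P(Y>x)=\mathrm e\,x^{-1}(\ln x)^{-1-1/q}$ for $x\ge\mathrm e$, and put $X=Y-\E Y$. Then $\E X=0$ and $g_j^q\asymp j^{-1-q}$ for large $j$, so \eqref{lorentz} holds. However, for large $n$,
\[
|\E(X\one(|X|\le n))|=\E(X\one(X>n))\asymp(\ln n)^{-1/q}.
\]
The series in \eqref{C} diverges like $\sum1/(n\ln n)$, and \eqref{one} fails. Thus Theorems 1.4, 1.7 and 3.1 and Corollary 1.8 of \cite{Thanh} do not hold for $p=1$, $q<1$. The proof there bounds the centered sum of the large terms by the $q$th moments of the summands. For $q<1$ these moments do not control the mean that is subtracted.
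\end{example}

\begin{example}
Let $X$ be real and symmetric, with
\[
\P(|X|^p>x)\asymp x^{-1}(\ln x)^{-d}(\ln\ln x)^{-\beta}
\]
for large $x$. By \eqref{Tdy}, a pairwise independent field of copies of $X$ satisfies the $(p,q)$-type SLLN for $q>p$ exactly when $\beta>1$, and for $q=p$ exactly when $\beta>2$. It never does so for $q<p$.
\end{example}

\section{Further remarks}\label{sec:rem}

Theorem \ref{three} needs some growth restriction such as \eqref{growth}. For sums of independent random signs and $\phi_n(x)=\one(x>(n\ln\ln n)^{1/2})$, $n\ge3$, the conditions \eqref{3s} hold. Yet $\sum_n\phi_n(|S_n|)=\infty$ a.s., by the law of the iterated logarithm.

For $p\ge1$ we have not determined all Banach spaces in which \eqref{T} and \eqref{C} characterize the $(p,q)$-type SLLN under pairwise independence. Theorems \ref{banach} and \ref{sharp} answer this question for the spaces $\ell_r$. In general, \eqref{type} with some $s>p$ is sufficient, and we do not know whether it is necessary.

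\end{document}
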